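\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Lab}{\mathcal{L}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\avec}{\mathbf{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\opt}{\textnormal{\textsc{Opt}}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\medskip\noindent\textsc{#1}}

\title{Public Bayesian Persuasion: Tight Bounds and a Threshold at One Half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
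\maketitle

\begin{abstract}
In \emph{public persuasion}, an informed sender tries to steer many receivers
with one common signal. We consider the model without inter-agent
externalities, and ask how long it takes to find a good signaling scheme whose
recommendations are $\eps$-best responses. Castiglioni, Celli, and Gatti gave a
quasi-polynomial algorithm and, for a small constant $\eps$, an
$n^{\tilde\Omega(\log n)}$ lower bound under the Exponential Time Hypothesis.
Refutations of that hypothesis have since been announced. We show that the
complexity of the problem is $n^{\Theta(\log n/\eps^2)}$. For monotone sender
utilities given by a value oracle, the lower bound is unconditional, and it
holds for every constant $\eps<1$ and down to inverse-polynomial $\eps$. The
matching algorithm loses nothing in the objective. For two-candidate voting we
find a sharp threshold. If $\eps>1/2$, an $\eps$-persuasive scheme that is as
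good as the best persuasive one can be computed in polynomial time. If
$\eps<1/2$, no polynomial-time approximation exists unless
$\mathrm{FPT}=\mathrm{W}[1]$, and the exponent $\log n/\eps^2$ is optimal under
the $k\times k$ Clique Hypothesis. The same threshold governs the
\textsc{Maximum Feasible Subsystem} problem over the simplex.
\end{abstract}

\section{Introduction}

\emph{Information design} asks what an informed party should disclose in order
to influence the decisions of others. In the Bayesian persuasion model of
\citet{kamenica}, a \emph{sender} commits to a randomized rule, the
\emph{signaling scheme}, that turns a hidden \emph{state of nature} into a
signal. A \emph{receiver} sees the signal, updates her belief, and acts in her
own interest.

Many applications, elections among them \citep{alonso}, involve a large
audience that cannot be addressed one member at a time. The signal is then
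\emph{public}, and all receivers end up with the same belief. We work in the
model of \citet{arieli}, which has no \emph{inter-agent externalities}: the
payoff of a receiver is determined by the state and by her own action. Optimal
public schemes are hard to approximate even here. A standard remedy is to ask
only that every recommended action be within $\eps$ of a best response. Such a
scheme is called \emph{$\eps$-persuasive}. This paper determines how the
computational cost depends on $\eps$.

\subsection{Context: Approximately Persuasive Public Signaling}

\citet{dughmi} show that public persuasion is NP-hard to approximate within
any constant factor, and \citet{whisper} prove inapproximability for voting.
\citet{cheng} obtain a polynomial-time scheme for voting by relaxing both the
incentives and the number of votes needed to win, and \citet{district} treat
district-based elections in a similar way. \citet{xu} gives a bi-criteria
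approximation for monotone submodular sender utilities.

The closest work is by \citet{ccg}. For any $\alpha$-approximable sender
utility (Definition~\ref{def:approx}), they compute an $\eps$-persuasive scheme
of value $\alpha(1-\delta)\opt$ in time $n^{O(\log(n/\delta)/\eps^2)}$. Their
main theorem says that, under the Exponential Time Hypothesis (ETH), there is a
constant $\eps^*$ such that for $\eps\le\eps^*$ any approximation takes time
$n^{\tilde\Omega(\log n)}$, already for voting. The constant $\eps^*$ comes
from the PCP theorem. The bound hides a loss in the exponent, and it does not
grow as $\eps$ decreases. For the related problems of approximate Nash
equilibria and free games, \citet{golowich} recently proved conditional lower
bounds of $n^{(\log n/\eps^2)^{1-o(1)}}$.

In October 2026, OpenAI and Anthropic announced subexponential algorithms for
3SAT, which refute ETH; see the accounts by the \citet{mit} and \citet{molter}.
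The reduction of \citet{ccg} still gives $n^{(\log n)^{1-o(1)}}$ for
$\eps\le\eps^*$ under the weaker Satisfiability Hypothesis. None of our results
relies on ETH or on its refutation.

\subsection{Our Results and Techniques}

Our first result needs no complexity assumption. It concerns sender utilities
that are accessed through a value oracle.

\begin{theorem}\label{th:oracle}
For every $\eps_0<1$ there is $c>0$ such that the following holds for all large
$n$ and all $\eps\in[n^{-c},\eps_0]$. Let $Q=n^{c\log n/\eps^2}$. There are a
binary-action instance of size at most $n$ and a distribution over monotone
$\{0,1\}$-valued sender utilities $f$, all with $\opt=1$, on which every
randomized algorithm that makes at most $Q$ queries to $f$ obtains expected
value at most $1/Q$. An output that is not $\eps$-persuasive counts as value
$0$.
\end{theorem}

At $\eps=1$ every scheme is $\eps$-persuasive, so the range cannot be extended
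upward. When $f$ is given by a circuit, the problem is complete for NP with
$O(\log^2 n)$ nondeterministic bits (Corollary~\ref{cor:complete}).

Next we consider $k$-voting, in which the sender wants at least $k$ receivers
to vote for her candidate. Here the input is explicit, so we use the hypotheses
of Section~\ref{sec:csp}, which the new 3SAT algorithms leave standing. We call
a rational-valued function $\eps(n)$ \emph{regular} if it is nonincreasing, is
computable in time polynomial in $n$, and satisfies $\eps(2n)\ge\eps(n)/2$.
Constants are regular.

\begin{theorem}\label{th:voting-hard}
For every $\eps_0<1/2$ there is $c>0$ such that the following holds for every
regular $\eps=\eps(n)$ with $n^{-c}\le\eps\le\eps_0$ for large $n$. Suppose
that a deterministic algorithm finds an $(\alpha,\eps)$-persuasive scheme for
$k$-voting instances of size at most $n$ in time $T(n)$, for any multiplicative
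or additive factor $\alpha$.
\begin{enumerate}
\item[(i)] Under the $k\times k$ Clique Hypothesis, $T(n)$ is not
$n^{o(\log n/\eps^2)}$.
\item[(ii)] Under the Satisfiability Hypothesis, $T(n)$ is not
$O\big(n^{(\log n/\eps^2)^{1-\eta}}\big)$ for any $\eta>0$.
\item[(iii)] If $\mathrm{FPT}\neq\mathrm{W}[1]$, then $T(n)$ is not polynomial.
\end{enumerate}
\end{theorem}

All three parts follow from one reduction, which uses no PCP and loses only a
constant factor in the exponent (Theorem~\ref{th:reduction}). Two algorithms
complement these bounds. The first matches their exponent and removes the
factor $1-\delta$ from the guarantee of \citet{ccg}.

\begin{theorem}\label{th:qp}
If $f$ is $\alpha$-approximable and $\eps\in(0,1]$, then an $\eps$-persuasive
scheme of value at least $\alpha\,\opt$ can be computed in time
$n^{O(\log(n/\eps)/\eps^2)}$.
\end{theorem}

The second shows that the constant $1/2$ in Theorem~\ref{th:voting-hard} is the
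true boundary.

\begin{theorem}\label{th:poly}
Let $\eps=(1+\delta)/2$ with $\delta\in(0,1]$. For $k$-voting, an
$\eps$-persuasive scheme of value at least $\opt$ can be computed in time
$n^{O(\delta^{-2}\log(2/\delta))}$.
\end{theorem}

The single value $\eps=1/2$ remains open for voting.

The threshold has a simple explanation. When $\eps>1/2$, the average of two
beliefs $\eps$-convinces everybody who is nearly convinced by either of them.
We let one belief come from a linear program and the other from a sample of
constant size. Either their average wins the election, or the sample shows how
to improve the linear program. When $\eps<1/2$, a belief that convinces a
voter in our construction must put more than half of its mass on states that
agree with her. Other voters keep the ``irregular'' part of the belief below
one half, and what remains can be decoded into a solution of a constraint
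satisfaction problem. The factor $1/\eps^2$ comes from storing about
$1/\eps^2$ variables in each bit of the state. We keep two devices of
\citet{ccg}: many copies of a voter make her mandatory, and random shifts of an
encoding make the prior independent of the encoded solution. Other debts are
recorded where they arise.

\section{Preliminaries}

This section fixes the model, the notion of approximation, and the voting
problem. Logarithms are in base $2$, $\Delta_X$ is the set of probability
vectors on $X$, and $\one_E$ is the indicator vector of $E$.

\subsection{Basic Model}

The state $\theta$ is drawn from a prior $\mu$ with full support on a set
$\Theta$ of size $d$. Receiver $r$ has a finite action set $\A^r$ and utilities
$u^r_\theta(a)\in[0,1]$. The sender has utility $f_\theta(\avec)\in[0,1]$ for
each action profile $\avec=(a^r)_r$. The \emph{size} of an instance is
$n=d\sum_r|\A^r|$. Numerical inputs, including $\eps$, are rational, and
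running times omit a factor polynomial in their bit length.

\subsection{Public Signaling Schemes and Bi-criteria Approximation}

We describe a \emph{scheme} by finitely many triples $(\gamma_s,p^s,\avec^s)$,
one for each signal $s$. They consist of a probability $\gamma_s>0$, a
posterior $p^s\in\Delta_\Theta$, and a recommended profile, and they satisfy
$\sum_s\gamma_sp^s=\mu$. The sender implements the scheme by sending $s$ in
state $\theta$ with probability $\gamma_sp^s_\theta/\mu_\theta$. The
\emph{value} of the scheme is
$\sum_s\gamma_s\sum_\theta p^s_\theta f_\theta(\avec^s)$.

An action $a$ is an \emph{$\eps$-best response} of $r$ at $p$ if
$\sum_\theta p_\theta(u^r_\theta(a)-u^r_\theta(a'))\ge-\eps$ for all
$a'\in\A^r$. A scheme is \emph{$\eps$-persuasive} if every recommended action
is an $\eps$-best response at the corresponding posterior.\footnote{Equation~(2)
of \citet{ccg} is displayed without dividing by the probability of the signal.
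Their proofs of both bounds use the conditional version adopted here. Our
algorithms satisfy both versions, and our lower bounds concern the conditional
one.} We write $\opt$ for the largest value of a $0$-persuasive scheme. An
$\eps$-persuasive scheme is \emph{$(\alpha,\eps)$-persuasive} if its value is
at least $\alpha\,\opt$, for a multiplicative factor $\alpha>0$, or at least
$\opt-\alpha$, for an additive factor $\alpha<1$.

\begin{definition}[\citealp{xu,ccg}]\label{def:approx}
The utility $f$ is \emph{$\alpha$-approximable} if, given $p\in\Delta_\Theta$
and nonempty sets $\mathcal B^r\subseteq\A^r$, one can find in polynomial time
a profile in $\prod_r\mathcal B^r$ that maximizes
$\sum_\theta p_\theta f_\theta(\cdot)$ over this product up to a factor
$\alpha$.
\end{definition}

\subsection{An Application: Binary Actions and Voting}

Suppose that every receiver has two actions $a_0,a_1$, and put
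$A_{r\theta}=u^r_\theta(a_0)-u^r_\theta(a_1)$. Every matrix $A$ with entries in
$[-1,1]$ arises in this way, from the utilities $(1\pm A_{r\theta})/2$. Define
\[
N_\eps(p)=\{r: A_rp\ge-\eps\},
\]
and call the rows in this set \emph{$\eps$-satisfied} by $p$. We identify a
profile with the set $S$ of receivers who play $a_0$. An $\eps$-persuasive
scheme can recommend $S$ at $p$ only if $S\subseteq N_\eps(p)$, and it can
always recommend $S=N_\eps(p)$.

A state-independent utility $f$ is \emph{monotone} if $f(S)\le f(S')$ whenever
$S\subseteq S'$. Monotone utilities are $1$-approximable, since it is optimal
to choose $a_0$ whenever it is allowed. In \emph{$k$-voting}, $f(S)=1$ if
$|S|\ge k$, and $f(S)=0$ otherwise.

\section{Technical Toolkit}

We first state the source problem of our reductions (Section~\ref{sec:csp}). We
then prove a sampling lemma for the algorithms (Section~\ref{sec:sampling}) and
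develop two encodings for the lower bounds (Sections~\ref{sec:codes}
and~\ref{sec:signs}).

\subsection{Constraint Satisfaction}\label{sec:csp}

A \emph{$(K,m)$-CSP} has $K$ variables with values in $\F_2^m$. A
\emph{literal} is a pair consisting of a variable and a value. The instance
lists \emph{forbidden patterns}, each a set of one, two, or three literals on
distinct variables. It is \emph{satisfiable} if some assignment
$z\in(\F_2^m)^K$ contains no forbidden pattern.

Theorem~\ref{th:voting-hard} refers to the following hypotheses about
deterministic algorithms.
\begin{itemize}
\item \emph{The $k\times k$ Clique Hypothesis}, proposed by Szeider
\citep[see][]{molter}. Given a graph whose vertices form a
$\kappa\times\kappa$ grid, one cannot decide in time $2^{o(\kappa\log\kappa)}$
whether some clique has a vertex in every row.
\item \emph{The Satisfiability Hypothesis} of Stearns and Hunt, in the form
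shown to be equivalent by the \citet{mit}. For no $\eta>0$ can 3SAT with $N$
variables be solved in time $O(2^{N^{1-\eta}})$.
\item $\mathrm{FPT}\ne\mathrm W[1]$. For no computable $F$ can one decide in
time $F(K)N^{O(1)}$ whether an $N$-vertex graph has a $K$-clique.
\end{itemize}

\subsection{Sampling Without Loss in a Linear Objective}\label{sec:sampling}

The next lemma refines the sampling argument of \citet{althofer} and
\citet{lmm}. One extra state compensates exactly for the samples that have to
be discarded. For $\delta,\pi\in(0,1]$, let
$s=\lceil 8\delta^{-2}\ln(4/(\delta\pi))\rceil$ and
\[
\Y(\delta,\pi)=\Big\{\big(1-\tfrac\delta4\big)y+\tfrac\delta4\,\one_{\{\theta\}}
:\ y\text{ is an average of $s$ basis vectors},\ \theta\in\Theta\Big\}.
\]
This set has at most $d^{s+1}$ elements.

\begin{lemma}\label{lem:sample}
Let $M\in[-1,1]^{U\times\Theta}$, $p\in\Delta_\Theta$, and
$w\in\mathbb R^\Theta$. There is $q\in\Y(\delta,\pi)$ with
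$\ip wq\le\ip wp$ such that $M_rq\ge M_rp-\delta$ for all but at most $\pi|U|$
rows $r$.
\end{lemma}

\begin{proof}
Add a constant to the entries of $w$ so that $\ip wp=0$. Let $-W\le0$ be the
smallest entry of $w$, attained at $\theta$, and put $\beta=\delta/4$. Let $Y$
be the empirical distribution of $s$ independent samples from $p$. By
Hoeffding's inequality, each row has $M_rY<M_rp-\delta/2$ with probability at
most $e^{-s\delta^2/8}\le\beta\pi$. Let $\mathcal G$ be the event that this
happens for at most $\pi|U|$ rows. Markov's inequality gives
$\Pr[\mathcal G]\ge1-\beta$. Since $\E\ip wY=0$ and $\ip wY\ge-W$,
\[
\E[\ip wY\one_{\mathcal G}]=-\E[\ip wY\one_{\mathcal G^c}]\le\beta W.
\]
Hence some outcome $y$ in $\mathcal G$ has $\ip wy\le\beta W/(1-\beta)$. The
vector $q=(1-\beta)y+\beta\one_{\{\theta\}}$ satisfies $\ip wq\le0$, and
$M_rq\ge M_ry-\delta/2$ for every $r$.
\end{proof}

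\subsection{Affine Codes}\label{sec:codes}

We encode vector-valued variables by Hadamard codes, as \citet{lin} does in a
different setting. Fix positive integers $m,b,K$. A \emph{label} is a map
$\ell:\F_2^{m\times b}\to\F_2^b$ of the form $\ell(G)=zG+e$, with \emph{slope}
$z\in\F_2^m$ and \emph{offset} $e\in\F_2^b$. The labels form a vector space
$\Lab$ of size $2^{m+b}$. A nonzero label vanishes on at most a $2^{-b}$
fraction of the matrices $G$.

The states are the tuples
$(G,c_1,\dots,c_K)\in\F_2^{m\times b}\times(\F_2^b)^K$. For $\lambda\in\F_2^K$
and $\ell\in\Lab$, define the events
\[
E(\lambda,\ell)=\Big\{\sum_i\lambda_ic_i=\ell(G)\Big\},\qquad
E_i(\ell)=\{c_i=\ell(G)\},\qquad Z(\ell)=\{\ell(G)=0\}.
\]
Note that $E(\lambda,\ell)\cap E(\lambda,\ell')\subseteq Z(\ell+\ell')$. For
$L=(\ell_1,\dots,\ell_K)\in\Lab^K$, let $X(L)=\bigcap_iE_i(\ell_i)$, and let
$p_L$ be the uniform distribution on $X(L)$. Under $p_L$ the matrix $G$ is
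uniform, which gives the following facts.
\begin{enumerate}
\item[(P1)] $p_L(Z(\ell))\le2^{-b}$ if $\ell\neq0$, and
$p_L(E_i(\ell))\le2^{-b}$ if $\ell\ne\ell_i$.
\item[(P2)] $p_L\big(E(\lambda,\sum_i\lambda_i\ell_i)\big)=1$ for every
$\lambda$.
\item[(P3)] For fixed slopes, the average of $p_L$ over all offsets is the
uniform distribution on $\Theta$.
\end{enumerate}

A \emph{test} of length $j$ is a sequence
$(\lambda^1,\ell^1),\dots,(\lambda^j,\ell^j)$ in $\F_2^K\times\Lab$. Its
\emph{event} is $\bigcap_{i\le j}E(\lambda^i,\ell^i)$. By (P2), at least
$2^{Kj}$ tests of length $j$ have probability $1$ under $p_L$. The following
converse is a correlated agreement statement in the spirit of \citet{bciks},
but for an arbitrary measure. Its last step is the self-correction argument of
\citet{blr}.

\begin{lemma}\label{lem:agree}
For every $g\in(0,1)$ there are positive integers $h,t$, depending only on $g$,
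with the following property. Let $\sigma$ be a nonnegative measure on $\Theta$
of total mass at most $1$, with $\sigma(Z(\ell))\le1/h$ for all $\ell\ne0$. Let
$M\ge g/2$. If the events of at least $2^{Kt}$ tests of length $t$ have mass at
least $M$, then $\sigma(X(L))\ge M-g/3$ for some $L\in\Lab^K$.
\end{lemma}

\begin{proof}
Put $\eta=g/50$ and $h=\lceil2500/g^4\rceil$, and choose $t$ with
$(1-\eta/2)^t<g^2/4$. Call a test \emph{heavy} if its event has mass at least
$M$. Every prefix of a heavy test is heavy, including the empty test, whose
event is $\Theta$.

\step{Heavy extensions are nearly disjoint.} Fix a heavy test with event $E$,
and fix $\lambda$. Consider its heavy extensions by pairs $(\lambda,\ell)$. The
events of any two of them intersect in mass at most $1/h$. Let
$j_0=\lceil4/g\rceil\le5/g$, so that $j_0^2/(2h)\le g^2/200$. If there were
$j_0$ such extensions, Bonferroni's inequality would give their union mass at
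least $j_0M-g^2/200>1$. So there are fewer than $j_0$. By the same inequality,
their masses add up to at most $\sigma(E)+g^2/200\le(1+\eta/2)\sigma(E)$.
Therefore their squared masses add up to at most
\begin{equation}\label{eq:squares}
\varphi_E(\lambda)\,(1+\eta/2)\,\sigma(E)^2,\qquad\text{where}\quad
\varphi_E(\lambda)=\max_\ell\frac{\sigma(E\cap E(\lambda,\ell))}{\sigma(E)}.
\end{equation}

\step{Some heavy test predicts almost everything.} Suppose that
$\E_\lambda\varphi_E(\lambda)\le1-\eta$ for every heavy test of length less
than $t$, where $\lambda$ is uniform. By \eqref{eq:squares}, the sum of the
squared masses of the heavy tests grows by a factor of at most $2^K(1-\eta/2)$
from one length to the next. The number of heavy tests of length $t$ is then at
most $2^{Kt}(1-\eta/2)^t/M^2<2^{Kt}$, contrary to the hypothesis. Hence some
heavy test has an event $E$ with $\E_\lambda\varphi_E(\lambda)>1-\eta$.

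\step{Decoding.} Let $\rho$ be $\sigma$ conditioned on $E$. Then
$\rho(Z(\ell))\le1/(hM)<1/2$ for $\ell\ne0$. By Markov's inequality, more than
three quarters of the vectors $\lambda$ have a label $\ell$ with
$\rho(E(\lambda,\ell))\ge1-4\eta$. Every $\lambda$ is a sum of two such
vectors. Adding their labels gives a label $\ell_\lambda$ with
$\rho(E(\lambda,\ell_\lambda))\ge1-8\eta$. For any $\lambda,\lambda'$, the
label $\ell_\lambda+\ell_{\lambda'}+\ell_{\lambda+\lambda'}$ vanishes with
$\rho$-probability at least $1-24\eta>1/2$, so it is zero. Thus
$\ell_\lambda=\sum_i\lambda_i\ell_i$ for some $L=(\ell_1,\dots,\ell_K)$.

A state outside $X(L)$ lies outside $E(\lambda,\ell_\lambda)$ for at least half
of all $\lambda$. Averaging over $\lambda$ gives $\rho(X(L))\ge1-16\eta$. Since
$M\le\sigma(E)\le1$, we obtain $\sigma(X(L))\ge(1-16\eta)M\ge M-g/3$.
\end{proof}

\subsection{Storing Many Variables in One Bit}\label{sec:signs}

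For small $\eps$ we use a second encoding. It rests on the fact that the convex
hull of few sign vectors can contain a large Euclidean ball \citep[compare][]{lprt}.
\citet{golowich} uses a closely related scaled hypercube to obtain the factor
$1/\eps^2$ in his bounds. The moment estimate below is that of \citet{berger}.

\begin{lemma}\label{lem:signs}
Let $1\le J\le2^m$ be an integer, $K=J^2m$, and $\beta=1/(2J)$. Let $V$ be the
set of literals of a $(K,m)$-CSP. In time $2^{O(m)}$ one can construct a set
$\Theta$ and a matrix $B\in\{\pm1\}^{V\times\Theta}$ with the following
property. For every assignment $z$, the uniform distribution on $\Theta$ is an
average of distributions $p$ such that $|B_vp|=\beta$ for the $K$ literals $v$
of $z$, and $B_vp=0$ for all other literals.
\end{lemma}

\begin{proof}
We have $|V|\le2^{4m}$. Identify the literals with distinct elements of the
field of order $2^{4m}$. Let $\omega$ be a uniformly random polynomial of
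degree at most $3$ over this field, and let $\xi_v(\omega)\in\{\pm1\}$ encode
the first bit of $\omega(v)$. These signs are unbiased and $4$-wise
independent. For $a\in\mathbb R^V$, the sum $S=\sum_va_v\xi_v$ has
$\E S^2=\|a\|_2^2$ and $\E S^4\le3\|a\|_2^4$. H\"older's inequality
$\E S^2\le(\E|S|)^{2/3}(\E S^4)^{1/3}$ gives $\E|S|\ge\|a\|_2/\sqrt3$. Now
$\E|S|$ is the support function, in direction $a$, of the compact convex set
\[
\big\{(\E[F\xi_v])_{v\in V}:\ F\text{ is a function of $\omega$ with values in }[-1,1]\big\}.
\]
So this set contains the Euclidean ball of radius $1/\sqrt3$ around the origin.

Split the variables into $m$ bundles of size $J^2$, and let $j(v)$ be the
bundle containing the variable of $v$. The states are the $2^{17m}$ pairs
$(\omega,y)$ with $y\in\{\pm1\}^m$, and $B_{v,(\omega,y)}=y_{j(v)}\xi_v(\omega)$.

Fix $z$. For each bundle $j$, consider the vector that equals $\beta$ on the
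literals of $z$ in this bundle and $0$ elsewhere. Its norm is $\beta J=1/2$, so
it equals $(\E[F_j\xi_v])_v$ for some $F_j$ with values in $[-1,1]$. For
$\tau\in\{\pm1\}^m$, define $p_\tau$ by drawing $\omega$ uniformly and then
drawing independent signs $y_j$ with means $\tau_jF_j(\omega)$. Then
$B_vp_\tau=\tau_{j(v)}\E[F_{j(v)}\xi_v]$, which has the required absolute
value. The average of $p_\tau$ over all $\tau$ is uniform.
\end{proof}

\section{Maximum $\eps$-Feasible Subsystem of Linear Inequalities}

Given a matrix $A$ with entries in $[-1,1]$ and columns indexed by $\Theta$,
the problem $\eps$-MFS of \citet{ccg} asks for $x\in\Delta_\Theta$ with
$|N_\eps(x)|\ge\max_{x^*\in\Delta_\Theta}|N_0(x^*)|$. We first solve it in
polynomial time for $\eps>1/2$. We allow one additional linear constraint,
which must hold exactly and is needed in Section~\ref{sec:algorithms}. The idea
of covering some rows by a linear program and the others separately also
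appears in the work of \citet{inamdar} on partial set cover.

\begin{theorem}\label{th:mfs-alg}
Let $\eps=(1+\delta)/2$ with $\delta\in(0,1]$. There is an algorithm that,
given $A$, $k$, and $P=\{x\in\Delta_\Theta:\ip wx\le c\}$, runs in time
$n^{O(\delta^{-2}\log(2/\delta))}$ and either fails or returns $x\in P$ with
$|N_\eps(x)|\ge k$. It does not fail if some $x^*\in P$ has $|N_0(x^*)|\ge k$.
\end{theorem}

\begin{proof}
Let $\Y=\Y(\delta,\delta/3)\cap P$. By Lemma~\ref{lem:sample}, this set is
nonempty whenever $P$ is. The algorithm fails if $\Y$ is empty. Otherwise it
starts from any $x\in\Y$ and repeats the following round, in which
$H=N_\delta(x)$ and $T_y=H\cup N_\delta(y)$.
\begin{enumerate}
\item If $|T_y|\ge k$ for some $y\in\Y$, return $(x+y)/2$.
\item For each $y\in\Y$, use linear programming to find $x_y\in P$ minimizing
$\sum_{r\in T_y}\max\{0,-A_rx_y\}$. If $|N_\delta(x_y)|>|H|$ for some $y$,
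replace $x$ by this $x_y$. Otherwise fail.
\end{enumerate}
An output is correct because every $r\in T_y$ has
$A_r(x+y)/2\ge(-\delta-1)/2=-\eps$. There are at most $k+1$ rounds. The linear
programs depend only on the input and on the sets $T_y$, so bit lengths do not
accumulate. This gives the running time.

Suppose that $x^*$ exists and that a round reaches Step~2, so that $|H|<k$. Fix
$S\subseteq N_0(x^*)$ with $|S|=k$, and let $u=|S\setminus H|\ge1$. Apply
Lemma~\ref{lem:sample} to $x^*$, $w$, and the rows in $S\setminus H$. It gives
$y\in\Y$ with $|S\setminus T_y|\le\delta u/3$. In particular,
$|T_y|\ge|H|+2u/3$. Since Step~1 did not succeed, $|T_y|<|S|$, and so
\[
|T_y\setminus S|<|S\setminus T_y|\le\delta u/3.
\]
At the point $x^*$, the rows in $S$ contribute nothing to the objective of
Step~2, and every other row contributes at most $1$. The minimum is therefore
at most $\delta u/3$. Each row of $T_y$ outside $N_\delta(x_y)$ contributes
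more than $\delta$ at $x_y$, so there are at most $u/3$ such rows. Hence
$|N_\delta(x_y)|\ge|H|+u/3>|H|$, and the round does not fail.
\end{proof}

We now turn to $\eps<1/2$. The reduction provides enough good vectors to
decompose the uniform distribution, so it will apply to persuasion without
change.

\begin{theorem}\label{th:reduction}
For every $\eps_0<1/2$ there is an integer $C$ with the following property.
Given a $(K,m)$-CSP and $\eps\in[2^{-m},\eps_0]$ with $K\le m/(C\eps^2)$, one
can construct in time $2^{O(m)}$ an integer $k$ and a matrix $A$, defining a
binary-action instance of size at most $2^{Cm}$, such that:
\begin{enumerate}
\item[(a)] if the CSP is satisfiable, then the uniform distribution on $\Theta$
is an average of vectors $p$ with $|N_0(p)|\ge k$;
\item[(b)] otherwise, $|N_\eps(p)|<k$ for every $p\in\Delta_\Theta$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textsc{Overview.} We specify \emph{reward} rows, \emph{guard} rows, and a
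\emph{quota} $k_0\ge1$. The matrix $A$ contains each reward once, and it
contains as many copies of each guard as there are rewards. We let $k$ be $k_0$
plus the total number of guard copies. Then $|N_\eps(p)|\ge k$ if and only if
$p$ $\eps$-satisfies all guards and at least $k_0$ rewards, and likewise for
$N_0$. There are two constructions, according to the size of $\eps$. We take
$C\ge42^2$, and also large enough to bound the size of both.

\step{Construction for $\eps\le1/21$.} Let $J=\lfloor1/(21\eps)\rfloor$. Then
$1/(42\eps)\le J\le2^m$, so we may add unconstrained variables until $K=J^2m$.
Take $B$ and $\beta=1/(2J)$ from Lemma~\ref{lem:signs}, and note that
$\beta>10\eps$. A \emph{conflict} is a forbidden pattern or a pair of distinct
literals of the same variable. In the following formulas, constants are added
to every entry of a row.
\begin{itemize}
\item For each literal $v$ and each sign $s$, there is a reward
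$(sB_v-\beta)/2$.
\item For each conflict $I$ and each choice of signs $(s_v)_{v\in I}$, there is
a guard $\big((|I|-1)\beta-\sum_{v\in I}s_vB_v\big)/4$.
\end{itemize}
The quota is $K$. All entries lie in $[-1,1]$, and there are $2^{O(m)}$ rows
and columns.

\step{Completeness.} Let $z$ be a satisfying assignment, and let $p$ be one of
the distributions that Lemma~\ref{lem:signs} gives for $z$. Each literal of $z$
has a reward of value $0$ at $p$. Each conflict $I$ contains at most $|I|-1$
literals of $z$, so every guard has nonnegative value.

\step{Soundness.} Suppose that $p$ $\eps$-satisfies all guards. Call $v$
\emph{active} if one of its rewards is $\eps$-satisfied, that is, if
$|B_vp|\ge\beta-2\eps$. As $\beta>2\eps$, the two rewards of a literal cannot
both be $\eps$-satisfied. If all literals of a conflict $I$ were active, the
guard with the matching signs would have value at most
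\[
\frac{(|I|-1)\beta-|I|(\beta-2\eps)}4\le\frac{6\eps-\beta}4<-\eps.
\]
So the active literals contain no conflict. If there are at least $K$ of them,
they form a satisfying assignment.

\step{Construction for $\eps>1/21$.} Here $K\le m$, and we pad to $K=m$. We may
assume that $\eps_0$ is rational. It suffices to prove (b) for $\eps=\eps_0$,
since $N_\eps(p)$ grows with $\eps$. Put $g=1-2\eps$, take $h$ and $t$ from
Lemma~\ref{lem:agree}, and choose a constant $b$ with $(h+1)2^{-b}\le g/4$. The
states are those of Section~\ref{sec:codes}. A \emph{violation} is an event
$\bigcap_{i\in I}E_i(\ell'_i)$ such that the slopes of the labels
$(\ell'_i)_{i\in I}$ form a forbidden pattern.
\begin{itemize}
\item For each test of length $t$, with event $E$, there is a reward
$\one_E-1$.
\item For each union $D$ of at most $h$ events $Z(\ell)$ with $\ell\neq0$ and
at most one violation, there is a guard $g/4-\one_D$.
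\end{itemize}
The quota is $2^{Kt}$. Since $b,h,t$ are constants, there are $2^{O(m)}$ rows
and columns.

\step{Completeness.} Let the slopes of $L$ form a satisfying assignment. By
(P2), at least $2^{Kt}$ rewards have value $0$ at $p_L$. Every violation
involves an index $i$ with $\ell'_i\ne\ell_i$. So (P1) gives
$p_L(D)\le(h+1)2^{-b}\le g/4$ for every guard. Averaging over the offsets and
using (P3) proves (a).

\step{Soundness.} Suppose that $p$ $\eps$-satisfies all guards and at least
$2^{Kt}$ rewards. Start with $D_0=\emptyset$. While some $\ell\ne0$ has
$p(Z(\ell)\setminus D_0)>1/h$, add $Z(\ell)$ to $D_0$. This stops after fewer
than $h$ steps. Thus $D_0$ has a guard, and $p(D_0)\le\eps+g/4$.

Let $\sigma$ be the restriction of $p$ to the complement of $D_0$, and put
\[
M=1-\eps-p(D_0)\ge3g/4.
\]
The event $E$ of an $\eps$-satisfied reward has $p(E)\ge1-\eps$, and hence
$\sigma(E)\ge M$. Lemma~\ref{lem:agree} gives $L$ with
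$\sigma(X(L))\ge M-g/3$. If the slopes of $L$ contained a forbidden pattern,
then $X(L)$ would be contained in a violation. The union $D$ of this violation
and $D_0$ has a guard, yet
\[
p(D)\ge p(D_0)+\sigma(X(L))\ge1-\eps-g/3=\eps+2g/3>\eps+g/4.
\]
This is a contradiction. So the slopes of $L$ form a satisfying assignment.
\end{proof}

\section{The Hardness of $(\alpha,\eps)$-persuasion}

We begin with voting. Give the instance of Theorem~\ref{th:reduction} the
uniform prior. In case (a) we have $\opt=1$, and in case (b) every
$\eps$-persuasive scheme has value $0$. An $(\alpha,\eps)$-persuasive scheme
therefore decides the CSP, whatever the factor $\alpha$. It remains to choose
the parameters.

\begin{proof}[Proof of Theorem~\ref{th:voting-hard}]
Take $C$ from Theorem~\ref{th:reduction} and let $c=1/(4C)$. Write
$\eps_m=\eps(2^{Cm})$. We consider only $m$ beyond a constant, so that
$2^{-m/4}\le\eps_m\le\eps_0$. Given a large integer $N$, choose the least such
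$m$ with $m^2/(C\eps_m^2)\ge4N$. Regularity gives $\eps_m\ge2^{-C}\eps_{m-1}$,
so $m^2/\eps_m^2=\Theta(N)$, and in particular $m=O(\sqrt N)$. Every
$(K,m)$-CSP with $K\le4N/m$ can now be decided in time
$2^{O(\sqrt N)}T(2^{Cm})^{O(1)}$.

(i) Given a graph on a $\kappa\times\kappa$ grid, let
$N=\kappa\lceil\log\kappa\rceil$. From $m^22^{m/2}\ge N$ we get
$m\ge\lceil\log\kappa\rceil$ for large $\kappa$. Let each variable encode the
choice of one vertex in each of $\lfloor m/\lceil\log\kappa\rceil\rfloor$ rows.
This takes at most $2N/m+1\le4N/m$ variables. Invalid values and nonadjacent
choices are forbidden patterns of size at most two. If
$T(n)=n^{o(\log n/\eps^2)}$, the total time is
$2^{o(N)}=2^{o(\kappa\log\kappa)}$.

(ii) Split the $N$ variables of a 3SAT formula into $\lceil N/m\rceil$ blocks
of at most $m$ bits. Each clause becomes a list of forbidden patterns of size
at most three. We may assume $\eta<1$. Since $m/\eps_m^2\ge m/\eps_m\ge\sqrt N$,
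the assumed bound on $T$ gives
\[
\log T(2^{Cm})=O\big(m\,(m/\eps_m^2)^{1-\eta}\big)
=O\big(N\,(m/\eps_m^2)^{-\eta}\big)=O(N^{1-\eta/2}).
\]
This contradicts the Satisfiability Hypothesis.

(iii) To look for a $K$-clique in an $N$-vertex graph, take instead
$m=\max\{\lceil\log N\rceil,CK\}$. Each variable names a vertex. We forbid
invalid names, and pairs of equal or nonadjacent vertices. Then
$K\le m/(C\eps_m^2)$, and a polynomial $T$ gives total time
$2^{O(K)}N^{O(1)}$.
\end{proof}

The same proof gives the three bounds for $\eps$-MFS. They also hold for
majority voting, since adding rows that are constantly $0$ or constantly $-1$
turns $k$ into the majority threshold.

For general monotone utilities, neither a hypothesis nor the restriction
$\eps<1/2$ is needed.

\begin{proof}[Proof of Theorem~\ref{th:oracle}]
\textsc{Overview.} We construct a matrix $A$ of size $2^{O(m)}$ and a set $\Z$
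of assignments, and we define when a set $S$ of receivers \emph{reveals}
$z\in\Z$. This relation is preserved when $S$ is enlarged, and it has two
properties.
\begin{enumerate}
\item[(R1)] For each $z$, the uniform prior is an average of posteriors $p$
such that $N_0(p)$ reveals $z$.
\item[(R2)] For each $p$, the set $N_\eps(p)$ reveals at most $\Lambda$
assignments, where $|\Z|/\Lambda=2^{\Omega(m^2/\eps^2)}$.
\end{enumerate}
We then hide one assignment in the sender's utility.

\step{Construction for $2^{-m}\le\eps\le1/21$.} Use the first construction in
the proof of Theorem~\ref{th:reduction}, with $K=J^2m$ and no forbidden
patterns. Let $\Z=(\F_2^m)^K$. A set reveals $z$ if it contains all guards and
a reward of every literal of $z$. The completeness argument gives (R1). The
soundness argument gives (R2) with $\Lambda=1$, and $|\Z|=2^{J^2m^2}$.

\step{Construction for $1/21<\eps\le\eps_0$.} We may assume that $\eps_0$ is
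rational. Put $\zeta=(1-\eps_0)/2$ and $h=\lceil1/\zeta\rceil$, and choose $b$
with $h2^{-b}\le\zeta$. Use the states of Section~\ref{sec:codes} with $K=m$,
and let $\Z=(\F_2^m)^m$. There is a receiver $(i,\ell,Y)$ for each variable
$i$, each label $\ell$, and each set $Y\subseteq\Lab\setminus\{\ell\}$ of size
at most $h$. Her row is
\[
\one_X-1+\zeta,\qquad\text{where}\quad
X=E_i(\ell)\setminus\bigcup_{\ell'\in Y}E_i(\ell').
\]
A set \emph{lists} $\ell$ for $i$ if it contains $(i,\ell,Y)$ for every $Y$. It
reveals $z$ if, for each $i$, it lists for $i$ a label of slope $z_i$.

By (P1), the set $N_0(p_L)$ lists $\ell_i$ for each $i$. Together with (P3),
this gives (R1). An $\eps$-satisfied receiver has
$p(X)\ge1-\zeta-\eps_0=\zeta$. Suppose that $N_\eps(p)$ listed $h+1$ labels for
one variable. For each of them, take $Y$ to be the other $h$. This gives $h+1$
disjoint events of mass at least $\zeta$, which is impossible. So at most $h$
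labels are listed for each variable. Thus (R2) holds with $\Lambda=h^m$, as
$|\Z|=2^{m^2}$ and $1/\eps^2<441$.

\step{Hiding the assignment.} Call $S$ \emph{attainable} if
$S\subseteq N_\eps(p)$ for some $p$. Let $f_z(S)=1$ if $S$ reveals $z$ or is
not attainable, and let $f_z(S)=0$ otherwise. Let $f_\emptyset$ be the
indicator of the sets that are not attainable. Each $f_z$ is monotone, and it
has $\opt=1$ by (R1). We draw $z$ uniformly from $\Z$.

Fix the random bits of the algorithm, and run it with the oracle
$f_\emptyset$, stopping it if it exceeds $Q$ queries. By (R2), each answer
differs from that of $f_z$ for at most $\Lambda$ assignments $z$. So, for all
but $Q\Lambda$ assignments, the run with $f_z$ is identical to this one. If its
output is $\eps$-persuasive, then it recommends only attainable sets, and its
values under the utilities $f_z$ add up to at most $\Lambda$. The expected
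value is therefore at most $(Q+1)\Lambda/|\Z|$.

Finally, take $m=\Theta(\log n)$ such that the instance has size at most $n$.
For a small enough $c$ and all large $n$, we have $n^{-c}\ge2^{-m}$ and
$2Q^2\le|\Z|/\Lambda$. The expected value is then at most $1/Q$.
\end{proof}

The oracle can be replaced by a circuit. Let $\mathrm{NP}[\log^2n]$ denote the
class of languages with witnesses of $O(\log^2n)$ bits that can be verified in
polynomial time \citep{kintala}.

\begin{corollary}\label{cor:complete}
Fix a rational $\eps\in(0,1)$. Consider binary-action instances in which $f$ is
a monotone Boolean function given by a circuit. The promise problem of
distinguishing $\opt=1$ from the case in which every $\eps$-persuasive scheme
has value $0$ is complete for $\mathrm{NP}[\log^2n]$ under polynomial-time
many-one reductions.
\end{corollary}

\begin{proof}
For membership, guess $q\in\Y(\eps,1/(2n))$ and accept if $f(N_\eps(q))=1$. If
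$\opt=1$, then $f(N_0(p))=1$ for some $p$, and Lemma~\ref{lem:sample} gives $q$
with $N_\eps(q)\supseteq N_0(p)$. Conversely, the prior has full support, so
any $q$ can be induced with positive probability. An accepted $q$ thus yields
an $\eps$-persuasive scheme of positive value.

For hardness, pad the witnesses to $m^2$ bits, with $m$ logarithmic in the
input length. Use the second construction in the previous proof with
$\eps_0=\eps$; it is valid for every constant $\eps$. Let $f(S)=1$ exactly when
$S$ is not attainable or reveals an accepted witness. Attainability is a linear
program, and an attainable set reveals at most $h^m$ assignments, which can be
enumerated. So $f$ is computable in polynomial time, and a circuit for it can
be built in polynomial time. If an accepted witness exists, then $\opt=1$ by
(R1). Otherwise $f=f_\emptyset$, and every $\eps$-persuasive scheme has value
$0$.
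\end{proof}

\section{Algorithms for $(\alpha,\eps)$-persuasion}\label{sec:algorithms}

We first treat arbitrary action sets and state-dependent utilities. As in
\citet{ccg}, we solve a linear program over a fixed set of sparse posteriors.
The difference is that Lemma~\ref{lem:sample} lets us decompose every posterior
exactly, with no mass discarded.

\begin{proof}[Proof of Theorem~\ref{th:qp}]
Let $\Y=\Y(\eps,1/(2n))$, which has $n^{O(\log(n/\eps)/\eps^2)}$ elements. For
each $q\in\Y$, apply Definition~\ref{def:approx} to the sets of $\eps$-best
responses at $q$. Let $\avec(q)$ be the resulting profile, and let
$v(q)=\sum_\theta q_\theta f_\theta(\avec(q))$. The algorithm solves
\[
\max\Big\{\sum_{q\in\Y}\gamma_qv(q):\ \sum_{q\in\Y}\gamma_qq=\mu,\ \gamma\ge0\Big\}
\]
and recommends $\avec(q)$ at $q$. This scheme is $\eps$-persuasive.

Consider a signal of an optimal $0$-persuasive scheme, with posterior $p$ and
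profile $\avec$. Let $M$ have a row
$(u^r_\theta(a^r)-u^r_\theta(a'))_\theta$ for every $r$ and $a'\in\A^r$. There
are at most $n$ rows, and $Mp\ge0$. Let $\Y_\avec$ be the set of $q\in\Y$ with
$Mq\ge-\eps$ in every coordinate. With $\pi=1/(2n)$, Lemma~\ref{lem:sample}
allows no exceptional row. So for every $w$ there is $q\in\Y_\avec$ with
$\ip wq\le\ip wp$. By the separation theorem, $p$ is a convex combination
$\sum_q\nu_qq$ of points of $\Y_\avec$. At each of these points $\avec$
consists of $\eps$-best responses, and hence
\[
\sum_q\nu_qv(q)\ge\alpha\sum_q\nu_q\sum_\theta q_\theta f_\theta(\avec)
=\alpha\sum_\theta p_\theta f_\theta(\avec).
\]
Decomposing every signal in this way gives a feasible solution of value at
least $\alpha\,\opt$.
\end{proof}

For voting with $\eps>1/2$, we use Theorem~\ref{th:mfs-alg} to separate in the
dual. We rely on the following standard form of the ellipsoid method
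\citep[Chapter~6]{gls}. Suppose that an oracle, given a rational point, either
accepts it or returns a violated linear inequality whose bit length is at most
a known bound. Then, in oracle-polynomial time, one can find either an accepted
point or an infeasible system of returned inequalities.

\begin{proof}[Proof of Theorem~\ref{th:poly}]
For $\eps'\in\{0,\eps\}$, let $\V_{\eps'}$ be the set of all vertices of the
polytopes
\[
P_{\eps'}(T)=\{p\in\Delta_\Theta:\ A_rp\ge-\eps'\text{ for all }r\in T\},
\qquad|T|\ge k.
\]
These vertices have polynomial bit length. For a finite set $\C$ of posteriors,
linear programming duality gives
\begin{align*}
\LP(\C)&:=\max\Big\{\sum_{p\in\C}\gamma_p:\ \sum_{p\in\C}\gamma_pp\le\mu,\ \gamma\ge0\Big\}\\
&\phantom{:}=\min\big\{\ip w\mu:\ w\ge0,\ \ip wp\ge1\text{ for all }p\in\C\big\}.
\end{align*}
Every winning posterior of a $0$-persuasive scheme is a convex combination of
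points of $\V_0$, so $\opt\le\LP(\V_0)\le1$. Conversely, let
$\C\subseteq\V_\eps$, and let $\gamma$ be optimal for $\LP(\C)$. Induce each
$p$ with probability $\gamma_p$ and recommend $N_\eps(p)$. On the remaining
mass $\mu-\sum_p\gamma_pp$, disclose the state and recommend best responses.
This scheme is $\eps$-persuasive and has value at least $\LP(\C)$. It therefore
suffices to find $\C\subseteq\V_\eps$ with $\LP(\C)\ge\LP(\V_0)$.

\step{Separation.} Given a rational $w$, compute $c<1$, of bit length
polynomial in that of $w$ and of the input, such that no $p\in\V_0$ has
$c<\ip wp<1$. This is possible by the bound on the bit length of the vertices.
Run the algorithm of Theorem~\ref{th:mfs-alg} with $w$ and $c$. If it fails,
then $\ip wp\ge1$ for all $p\in\V_0$. If it returns $x$, compute a vertex $p$
of $P_\eps(N_\eps(x))$ that minimizes $\ip wp$. Then $p\in\V_\eps$ and
$\ip wp<1$.

\step{Search.} Given $v\in[0,1]$, run the ellipsoid method with the following
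oracle. It first checks the inequalities $w\ge0$ and $\ip w\mu\le v$, and
returns one that is violated, if any. Otherwise it applies the procedure above.
It accepts $w$ if the algorithm fails, and returns the inequality
$\ip wp\ge1$ if a vertex $p$ is found. An accepted point proves that
$\LP(\V_0)\le v$. An infeasible system yields a set $\C\subseteq\V_\eps$ with
$\LP(\C)>v$.

Starting from $\C=\emptyset$, $j$ steps of binary search on $v$ give a set $\C$
with $\LP(\C)\ge\LP(\V_0)-2^{-j}$. Both values are attained at basic solutions,
which use at most $d$ vertices. They are thus rationals whose bit length is
bounded by a polynomial in the input length, independently of $j$. For a
suitable polynomial $j$, it follows that $\LP(\C)\ge\LP(\V_0)$. The running
time is polynomial in that of Theorem~\ref{th:mfs-alg}.
\end{proof}

\end{document}
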